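\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S^2}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Rot}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbf I}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Locating Rigid Elastic Bodies with a Single Far-field Pattern:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li, Liu and Sun introduced indicator functions that locate small or extended rigid elastic
bodies from one far-field pattern, or from its pressure or shear part alone. We give a short,
self-contained proof of their theorem on small bodies, and obtain their theorem on extended bodies
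from the same lemmas. The scattered wave is written as the potential of a force supported in the
closed obstacle. After rescaling, the equation for this force is a small perturbation of a coercive
one when the bodies are small. No Foldy--Lax system, traction operator or jump relation is needed,
and the boundaries need only be Lipschitz. The proof also gives the limiting profile of each
indicator and corrects two normalizations in the original statements.
\end{abstract}

\section{Introduction}

Elastic waves are used to search for objects hidden in a solid, both in the testing of materials
and in seismic exploration. Often only one experiment is available, and only one of the two wave
types is recorded. This paper is about the justification of a method designed for that situation.
We begin with the direct and inverse problems.

Let the background be homogeneous and isotropic, with unit density and Lam\'e constants $\mu>0$,
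$3\lambda+2\mu>0$. We take the angular frequency to be $1$, so that the wave numbers are
$k_p=(\lambda+2\mu)^{-1/2}<k_s=\mu^{-1/2}$. Every obstacle below is a bounded Lipschitz open set in
$\R^3$ with connected exterior. The incident wave is
\begin{equation}\label{plane}
u^{in}(x)=\alpha\,d\,e^{ik_px\cdot d}+\beta\,d^\perp e^{ik_sx\cdot d},
\qquad (\alpha,\beta)\in\C^2\setminus\{0\},
\end{equation}
where $d,d^\perp\in\s$ are orthogonal. Put $\Delta^*=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$.
\begin{description}
\item[(DP):] Given a rigid obstacle $D$, find $u^{sc}$, of class $H^1$ on bounded parts of
$\R^3\setminus\overline D$, with $(\Delta^*+1)u^{sc}=0$ there and $u^{sc}=-u^{in}$ on $\partial D$,
whose pressure and shear parts satisfy the Sommerfeld conditions with wave numbers $k_p$ and $k_s$.
\end{description}
At every positive frequency, a radiating solution of this exterior problem is uniquely determined by
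its boundary values; see \cite{BP}. The far-field patterns are defined by
\begin{equation}\label{far}
u^{sc}(x)=\sum_{\tau=p,s}\frac{k_\tau^2\,e^{ik_\tau|x|}}{4\pi\sigma_\tau|x|}\,u_\tau^\infty(\hat x)
+\Oh(|x|^{-2}),\qquad \hat x=\frac{x}{|x|},\qquad u^\infty=u_p^\infty+u_s^\infty .
\end{equation}
Here $\sigma_p,\sigma_s>0$ are arbitrary fixed constants, included to cover the various conventions.
The definition in \cite{HLLS} has $\sigma_p=(\lambda+\mu)/(\lambda+2\mu)$ and $\sigma_s=1$.
Introduce the matrix functions
\[
P_p=\hat x\otimes\hat x,\qquad P_s=\I-P_p,\qquad (Q_1,Q_2,Q_3)=(P_p,P_s,\I),\qquad
T_z=\sum_{\tau=p,s}e^{-ik_\tau\hat x\cdot z}P_\tau\quad(z\in\R^3).
\]
Then $Q_mu^\infty$ is the P-part, the S-part or the full pattern for $m=1,2,3$, respectively.
The $T_z$ form a unitary group on $L^2=L^2(\s)^3$ and commute with the $Q_m$.
\begin{description}
\item[(IP):] Find the positions of the components of $D$ from $Q_mu^\infty(\cdot\,;D)$, given for one
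$m$ and one incident wave.
\end{description}

Sampling methods for elastic obstacles that use many incident waves are studied in \cite{AK,JLX},
and one that uses a single wave in \cite{LLS}. The method considered here is due to Hu, Li, Liu and
Sun \cite{HLLS}, and follows the electromagnetic and acoustic schemes of \cite{LLSS,LLZ}. Its
justification consists of Theorem~2.1 of \cite{HLLS} for small bodies and Theorem~3.1 for extended
ones. The first is deduced from the Foldy--Lax approximation of Challa and Sini \cite{CS}. That
result allows many closely spaced bodies, and it requires the Fredholm theory of elastic double-layer
operators on Lipschitz surfaces, scaled estimates for them, and an analysis of an algebraic system.
The second is derived from a combined-layer equation on $C^2$ surfaces and separate lemmas on
translations, rotations and dilations, with the Lipschitz case indicated in a remark.

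We replace both routes by one equation, posed on the reference shapes. For small bodies, the proof
consists of the Lax--Milgram lemma, a Neumann series and one integration by parts on the sphere. For
extended bodies we add the Fredholm alternative. No result of \cite{HLLS} or \cite{CS} is used.
Besides uniqueness for (DP), we quote only textbook facts about Green's tensor and Sobolev spaces,
which are listed in Section~\ref{proofS}. Both theorems of \cite{HLLS} need a correction of
normalization, which does not move the peaks of the indicators; see Remarks~\ref{remS}
and~\ref{remR}.

The ingredients have known origins. Potentials of $H^{-1}$ sources supported in a compact obstacle
were used in acoustics by Caetano et al.\ \cite{CCCGHM}. As emphasized in \cite{CWS}, letting the
support fill the obstacle removes interior resonances. Rescaling followed by a Neumann series is
standard for small inclusions \cite{AmK,CS}. The form of Green's tensor that we use goes back to
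Stokes \cite[Chapter~4]{AR}. Separating the components by oscillation and then applying the
Cauchy--Schwarz inequality is the idea of \cite{LLSS,HLLS}, and limiting profiles of scalar
indicators are computed in \cite{KLP}. Our contribution is the short proof obtained by combining
these ideas.

Section~\ref{secS} treats small scatterers and Section~\ref{secR} extended ones. In each we state
the theorem first and then prove it. Section~\ref{secC} contains some final comments.

\section{Locating small scatterers}\label{secS}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{L^2}$ for the inner product and norm of $L^2$.
The constants $c,C>0$, and those implied by $\Oh(\cdot)$, may depend on $\lambda,\mu,\sigma_\tau$,
the incident wave, the reference shapes and the number of components. They do not depend on the
positions of the components or on the sampling point.

\subsection{Description of the indicators}

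Fix obstacles $M_1,\dots,M_{l_s}$ containing the origin, and let
\[
D=\bigcup_{j=1}^{l_s}D_j,\qquad D_j=z_j+\rho M_j,\qquad L_s=\min_{j\ne j'}|z_j-z_{j'}|,
\]
with $L_s=\infty$ if $l_s=1$. With $\mathbf e_1,\mathbf e_2,\mathbf e_3$ the standard basis, the
indicators and energy ratios of \cite{HLLS} are
\[
I_m(z)=\sum_{n=1}^3\frac{|\langle Q_mu^\infty(\cdot\,;D),T_zQ_m\mathbf e_n\rangle|^2}
{\|Q_mu^\infty(\cdot\,;D)\|_{L^2}^2},\qquad
K_m^j=\frac{\|Q_mu^\infty(\cdot\,;D_j)\|_{L^2}^2}{\|Q_mu^\infty(\cdot\,;D)\|_{L^2}^2}.
\]
Set
\[
\gamma_1=\frac{4\pi}3,\qquad\gamma_2=\frac{8\pi}3,\qquad
\gamma_3=\frac{4\pi}{3}\,\frac{(\sigma_p+2\sigma_s)^2}{\sigma_p^2+2\sigma_s^2}.
\]

\begin{thm}\label{thmS}
Let $\eps=\rho+L_s^{-1}$ be sufficiently small. There are numbers $\widetilde K^j\ge c>0$, determined
by the shapes and the values of $u^{in}$ at $z_1,\dots,z_{l_s}$, and otherwise independent of $\rho$,
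$L_s$ and $m$, such that for $1\le j\le l_s$ and $m=1,2,3$,
\begin{align}
K_m^j&=\widetilde K^j+\Oh(\eps),\label{S1}\\
\gamma_m^{-1}I_m(z)&\le\widetilde K^j+\Oh(\eps)\qquad\text{for }|z-z_j|<L_s/2,\label{S2}\\
\gamma_m^{-1}I_m(z_j)&=\widetilde K^j+\Oh(\eps).\label{S3}
\end{align}
The peak at $z_j$ is strict: for each $\delta>0$ there is $\eta=\eta(\delta)>0$ such that
\begin{equation}\label{S4}
\gamma_m^{-1}I_m(z)\le(1-\eta)\widetilde K^j+\Oh(\eps)\qquad\text{for }\delta\le|z-z_j|<L_s/2.
\end{equation}
\end{thm}

\begin{rem}\label{remS}
This is \cite[Theorem~2.1]{HLLS}, with an explicit neighborhood and the addition of \eqref{S4}.
The factor $\gamma_m^{-1}$ is missing there and cannot be omitted: for a single body $K_1^1=1$,
whereas $I_1(z_1)\to4\pi/3$. The numbers $\widetilde K^j$ are given in \eqref{aj} below. If
$\alpha\beta=0$, they do not depend on the positions at all. For a mixed wave the positions enter
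through the phases $e^{i(k_s-k_p)d\cdot z_j}$, as they do in the formula for $\widetilde K^j$ in
\cite{HLLS}.
\end{rem}

\subsection{Proof of Theorem \ref{thmS}}\label{proofS}

We first list the standard facts. Write $\widehat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$; integrals
against distributions denote the duality pairing. The radiating Green's tensor at frequency $r>0$ is
\[
\Pi_r=k_s^2\Phi_{rk_s}\I+r^{-2}\nabla\nabla^\top(\Phi_{rk_s}-\Phi_{rk_p}),\qquad
\Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},
\]
and its limit $\Pi_0$ is Kelvin's tensor. We have $-(\Delta^*+r^2)\Pi_r=\delta_0\I$ and
$\widehat\Pi_0(\xi)=|\xi|^{-2}\sum_\tau k_\tau^2P_\tau(\xi/|\xi|)$. If $f$ is a compactly supported
distribution and $r>0$, then $\Pi_r*f$ is radiating. The far-field pattern of $\Pi_1*f$ is $\F_1f$,
where
\[
(\F_rf)(\hat x)=\sum_{\tau=p,s}\sigma_\tau P_\tau(\hat x)\,\widehat f(rk_\tau\hat x);
\]
see \cite{Kup,AK}. For a bounded Lipschitz open set $M$, the Hilbert space
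\[
X(M)=\{\varphi\in H^{-1}(\R^3)^3:\ \operatorname{supp}\varphi\subset\overline M\},\qquad
\|\varphi\|^2=\frac1{(2\pi)^3}\int\frac{|\widehat\varphi(\xi)|^2}{1+|\xi|^2}\,d\xi,
\]
is the dual of $H^1(M)^3$ \cite[Theorems~3.29 and~3.30]{McL}. In particular, on bounded sets
$\widehat\varphi$ and each of its derivatives are bounded by $C\|\varphi\|$.

The identities
\[
\nabla\nabla^\top\Phi_k=\Phi_k\Big(-k^2P_p+\frac{1-ik|x|}{|x|^2}(3P_p-\I)\Big),\qquad
\partial_k\big[(1-ik|x|)e^{ik|x|}\big]=k|x|^2e^{ik|x|}
\]
for $x\neq0$ put $\Pi_r$ into Stokes' form, which holds for all $r\ge0$:
\begin{equation}\label{stokes}
\Pi_r(x)=\frac{\Gamma(\hat x,r|x|)}{4\pi|x|},\qquad
\Gamma(\hat x,t)=\sum_{\tau=p,s}k_\tau^2e^{ik_\tau t}P_\tau
+(3P_p-\I)\int_{k_p}^{k_s}\kappa\,e^{i\kappa t}\,d\kappa .
\end{equation}
The function $\Gamma$ and all its derivatives are bounded on $\s\times[0,\infty)$.

Fix $R_1\ge1$. For $0\le r\le R_1$, define
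\[
A_M(r):X(M)\to H^1(M)^3,\qquad A_M(r)\varphi=(\Pi_r*\varphi)|_M .
\]

\begin{lem}\label{lemA}
The operators $A_M(r)$ are bounded, and $\|A_M(r)-A_M(r')\|\le C|r-r'|$. Moreover, $A_M(0)$ is
invertible and
\begin{equation}\label{coer}
\int\varphi\cdot\overline{A_M(0)\varphi}\ \ge\ k_p^2\,\|\varphi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Split $\widehat\Pi_0\widehat\varphi$ at $|\xi|=1$. The outer part is the transform of a function in
$H^1(\R^3)^3$. The inner part has $L^1$ norm at most $C\|\varphi\|$, so it is the transform of a
function bounded in $C^1$. Hence $A_M(0)$ is bounded. Parseval's formula and
$\widehat\Pi_0\ge k_p^2|\xi|^{-2}\I$ give \eqref{coer}, and the Lax--Milgram lemma gives
invertibility.

Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $\overline M-\overline M$. Then
$A_M(r)-A_M(r')$ is convolution with $K=\chi(\Pi_r-\Pi_{r'})$. By \eqref{stokes},
$4\pi\,\partial_r\Pi_r(x)=(\partial_t\Gamma)(\hat x,r|x|)$, so
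\[
|\nabla^nK(x)|\le C|r-r'|\,|x|^{-n},\qquad n=0,1,2 .
\]
These bounds are locally integrable in $\R^3$, and they show that the origin contributes nothing to
the distributional derivatives. Thus $\|K\|_{W^{2,1}}\le C|r-r'|$. Finally,
$(1+|\xi|^2)|\widehat K(\xi)|\le C\|K\|_{W^{2,1}}$, and therefore
\begin{equation}\label{young}
\|K*\varphi\|_{H^1(\R^3)}\le C\|K\|_{W^{2,1}}\|\varphi\|.\qedhere
\end{equation}
\end{proof}

Applied to large balls, the lemma also shows that $\Pi_r*\varphi\in H^1_{loc}(\R^3)^3$. The next
lemma holds for bodies of all sizes up to $R_1$.

\begin{lem}\label{lemB}
Let $B=\bigcup_{j=1}^l(z_j+r_jM_j)$, where $0<r_j\le r_*\le R_1$ and $|z_j-z_{j'}|\ge L$ for
$j\ne j'$. Suppose that the $A_{M_j}(r_j)$ have uniformly bounded inverses, and put
\[
\psi_j=-A_{M_j}(r_j)^{-1}u^{in}(z_j+r_j\,\cdot).
\]
If $L$ is sufficiently large, then uniformly on $\s$,
\begin{equation}\label{sum}
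u^\infty(\cdot\,;B)=\sum_{j=1}^lr_j\,T_{z_j}\F_{r_j}\psi_j+\Oh(r_*^2/L).
\end{equation}
For $l=1$ there is no remainder.
\end{lem}

\begin{proof}
For $\varphi_j\in X(M_j)$, set
\[
v_j(x)=r_j\int\Pi_1(x-z_j-r_jy')\,\varphi_j(y')\,dy'.
\]
This field belongs to $H^1_{loc}(\R^3)^3$, is a radiating solution outside $z_j+r_j\overline{M_j}$,
and has far-field pattern $r_jT_{z_j}\F_{r_j}\varphi_j$. Since $r\Pi_1(ry)=\Pi_r(y)$, the condition
$\sum_jv_j=-u^{in}$ in $B$ reads
\begin{equation}\label{system}
A_{M_j}(r_j)\varphi_j+\sum_{j'\ne j}v_{j'}(z_j+r_j\,\cdot)=-u^{in}(z_j+r_j\,\cdot)
\quad\text{in }H^1(M_j)^3,\qquad 1\le j\le l.
\end{equation}
The coupling terms have kernels $r_{j'}\Pi_1(z_j-z_{j'}+r_jy-r_{j'}y')$. By \eqref{stokes}, these
kernels and their derivatives of order at most two are $\Oh(r_*/L)$ on $M_j\times M_{j'}$. Hence the
coupling operators $X(M_{j'})\to H^1(M_j)^3$ have norm $\Oh(r_*/L)$. The right-hand sides of
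\eqref{system} are bounded, so a Neumann series gives a solution $\varphi_j=\psi_j+\Oh(r_*/L)$.
By uniqueness for (DP), $\sum_jv_j$ is the scattered wave, and \eqref{sum} follows.
\end{proof}

\begin{lem}\label{lemC}
For $F,H\in C^1(\s)^3$ and $y\ne0$,
\begin{equation}\label{osc}
|\langle T_yF,H\rangle|\le C\,|y|^{-1}\|F\|_{C^1}\|H\|_{C^1}.
\end{equation}
Consequently, let $U=\sum_jT_{z_j}H_j+\Oh(\eps)$ in $L^2$, where $|z_j-z_{j'}|\ge L\ge\eps^{-1}\ge1$
for $j\ne j'$, and let $H_j,H$ be bounded in $C^1$. Then, for $|z-z_j|<L/2$,
\begin{equation}\label{split}
\|U\|_{L^2}^2=\sum_{j'}\|H_{j'}\|_{L^2}^2+\Oh(\eps),\qquad
\langle U,T_zH\rangle=\langle T_{z_j-z}H_j,H\rangle+\Oh(\eps).
\end{equation}
\end{lem}

\begin{proof}
We have $\langle T_yF,H\rangle=\sum_\tau\int_{\s}e^{-ik_\tau\hat x\cdot y}P_\tau F\cdot\overline H\,ds$.
Use polar coordinates with axis $y$. Since
\[
e^{-ik|y|\cos\theta}\sin\theta=(ik|y|)^{-1}\partial_\theta\,e^{-ik|y|\cos\theta},
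\]
one integration by parts in $\theta$ gives \eqref{osc}. To get \eqref{split}, expand both inner
products and apply \eqref{osc} to the cross terms, in each of which $|y|\ge L/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Regard $u^{in}(z_j)$ as a constant function on $M_j$, and define
\begin{equation}\label{aj}
\psi_j^0=-A_{M_j}(0)^{-1}u^{in}(z_j),\qquad a_j=\int\psi_j^0\in\C^3,\qquad
\widetilde K^j=\frac{|a_j|^2}{\sum_{j'}|a_{j'}|^2}.
\end{equation}
The number $|u^{in}(z_j)|^2=|\alpha|^2+|\beta|^2$ is fixed and positive, so $c\le\|\psi_j^0\|\le C$.
By \eqref{coer}, $-a_j\cdot\overline{u^{in}(z_j)}\ge k_p^2\|\psi_j^0\|^2$. Hence $c\le|a_j|\le C$ and
$\widetilde K^j\ge c$.

Lemma~\ref{lemA} gives $A_{M_j}(\rho)^{-1}=A_{M_j}(0)^{-1}+\Oh(\rho)$, so Lemma~\ref{lemB} applies
with $r_j=\rho$. In $H^1(M_j)$ we have $u^{in}(z_j+\rho y)=u^{in}(z_j)+\Oh(\rho)$ and
$e^{-i\rho k_\tau\hat x\cdot y}=1+\Oh(\rho)$. Therefore $\psi_j=\psi_j^0+\Oh(\rho)$ and
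$\widehat\psi_j(\rho k_\tau\hat x)=a_j+\Oh(\rho)$. With $N_m=Q_m(\sigma_pP_p+\sigma_sP_s)$,
formula \eqref{sum} becomes
\begin{equation}\label{point}
U:=\rho^{-1}Q_mu^\infty(\cdot\,;D)=\sum_jT_{z_j}N_ma_j+\Oh(\rho).
\end{equation}
Since $\int_{\s}P_p\,ds=\frac{4\pi}3\I$ and $\int_{\s}P_s\,ds=\frac{8\pi}3\I$, we have
$\int_{\s}N_m\,ds=g_m\I$ and $\int_{\s}N_m^2\,ds=\nu_m\I$ with positive numbers $g_m,\nu_m$ satisfying
$g_m^2/\nu_m=\gamma_m$. By \eqref{split},
\[
\|U\|_{L^2}^2=\nu_m\sum_j|a_j|^2+\Oh(\eps).
\]
Dividing the same formula for the single body $D_j$ by this one proves \eqref{S1}.

Next use \eqref{split} with $H=Q_m\mathbf e_n$. For $|z-z_j|<L_s/2$ it gives
\begin{equation}\label{profile}
\gamma_m^{-1}I_m(z)=\widetilde K^j\,\frac{|G_m(z_j-z)a_j|^2}{g_m^2|a_j|^2}+\Oh(\eps),\qquad
G_m(y)=\int_{\s}T_yN_m\,ds .
\end{equation}
As $G_m(0)=g_m\I$, this proves \eqref{S3}. The $P_\tau$ are even in $\hat x$, so
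\[
g_m\I\pm G_m(y)=\sum_{\tau=p,s}\sigma_\tau\int_{\s}\big(1\pm\cos(k_\tau\hat x\cdot y)\big)\,Q_mP_\tau\,ds .
\]
For $y\ne0$ both of these real symmetric matrices are positive definite. Indeed, the scalar factors
are positive almost everywhere, each $Q_mP_\tau$ is $P_\tau$ or $0$, at least one of them is nonzero,
and $P_\tau(\hat x)b\neq0$ almost everywhere if $b\neq0$. Hence $\|G_m(y)\|<g_m$ for $y\ne0$, which
proves \eqref{S2}. Finally, $G_m$ is continuous and tends to $0$ at infinity by \eqref{osc}. Thus
$\sup_{|y|\ge\delta}\|G_m(y)\|<g_m$, and \eqref{S4} follows.
\end{proof}

\section{Locating extended scatterers}\label{secR}

Now the shapes belong to a known finite family $\mathscr A$ of obstacles containing the origin. Let
\[
\Omega=\bigcup_{j=1}^{l_e}\Omega_j,\qquad \Omega_j=z_j+r_j\Rot_jE_j,\qquad
L_e=\min_{j\ne j'}\operatorname{dist}(\Omega_j,\Omega_{j'}),
\]
where $E_j\in\mathscr A$, $\Rot_j\in SO(3)$ and $r_j$ lies in a fixed interval
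$[R_0,R_1]\subset(0,\infty)$. Constants may also depend on $R_0$ and $R_1$.

\subsection{Description of the indicators}

Choose finite $h$-nets of $[R_0,R_1]$ and $SO(3)$. Let
$\widetilde\Sigma_1,\widetilde\Sigma_2,\dots$ be the bodies $r\Rot E$ with $E\in\mathscr A$ and
$r,\Rot$ in these nets. Fix $m\in\{1,2,3\}$ and put $F_q=Q_mu^\infty(\cdot\,;\widetilde\Sigma_q)$.
As in \cite{HLLS}, the list is ordered so that $\|F_1\|_{L^2}\ge\|F_q\|_{L^2}$ for all $q$, and
$F_1\ne0$, so that the indicator
\begin{equation}\label{W}
W_m^1(z)=\frac{|\langle Q_mu^\infty(\cdot\,;\Omega),T_zF_1\rangle|^2}{\|F_1\|_{L^2}^4}
\end{equation}
is defined. We say that $\Omega_j$ \emph{matches} $\widetilde\Sigma_q=r\Rot E$ if $E_j=E$,
$|r_j-r|\le h$ and $\|\Rot_j-\Rot\|\le h$. Let $J_0$ be the set of $j$ for which $\Omega_j$ matches
$\widetilde\Sigma_1$. For each $j$ choose a matching index $q(j)$, with $q(j)=1$ for $j\in J_0$. Set
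\[
w_q(y)=\frac{|\langle T_yF_q,F_1\rangle|^2}{\|F_1\|_{L^2}^4},\qquad
\delta_q=\min_{\zeta\in\C,\ |\zeta|=1}\frac{\|F_q-\zeta F_1\|_{L^2}}{\|F_1\|_{L^2}} .
\]

\begin{thm}\label{thmR}
Suppose that $\alpha\beta=0$ and that $\eps=L_e^{-1}+h$ is sufficiently small. Then
\begin{equation}\label{R0}
W_m^1(z)=w_{q(j)}(z_j-z)+\Oh(\eps)\qquad\text{for }|z-z_j|<L_e/2,
\end{equation}
and the following statements hold.
\begin{enumerate}
\item[(i)] If $j\in J_0$, then $W_m^1(z)\le1+\Oh(\eps)$ in this ball and $W_m^1(z_j)=1+\Oh(\eps)$.
The leading term in \eqref{R0} equals $1$ only at $z=z_j$.
\item[(ii)] If $j\notin J_0$, then $W_m^1(z)\le1-\epsilon_0+\Oh(\eps)$ in a neighborhood of $z_j$,
where $\epsilon_0=h+\delta_{q(j)}^2/4>0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{remR}
This is \cite[Theorem~3.1]{HLLS}, with the addition of \eqref{R0} and a value for $\epsilon_0$. The
denominator of \eqref{W} is printed there as $\|F_1\|_{L^2}^2$. With that choice the peak for
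$\Omega=\widetilde\Sigma_1$ has height $\|F_1\|_{L^2}^2$ rather than $1$.
\end{rem}

\begin{rem}
In (ii), the summand $h$ makes $\epsilon_0$ positive in every case, as stated in \cite{HLLS}, but it
is absorbed by the remainder. The information lies in $\delta_{q(j)}$. This is unavoidable: if
$\delta_{q(j)}=0$, then $W_m^1(z_j)=1+\Oh(\eps)$ by \eqref{R0}. Nor does $j\notin J_0$ force a gap
larger than $\Oh(h)$, as one sees by changing the size of $\widetilde\Sigma_1$ by $2h$. In
\cite{HLLS} the $F_q$ are also assumed to be distinct, which we do not need. If they are distinct
up to unimodular factors, a condition that can equally be checked in advance, then $\delta_q>0$ for
all $q\ne1$. We do not claim that distinctness alone implies this.
\end{rem}

\subsection{Proof of Theorem \ref{thmR}}

Only one more lemma is needed.

\begin{lem}\label{lemD}
Let $E\in\mathscr A$. For $(r,\Rot)\in[R_0,R_1]\times SO(3)$, the operators $A_{\Rot E}(r)$ have
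uniformly bounded inverses. The patterns $u^\infty(\cdot\,;r\Rot E)$ are bounded in $C^1(\s)^3$ and
are Lipschitz functions of $(r,\Rot)$ with values in $L^2$.
\end{lem}

\begin{proof}
The difference $A_E(r)-A_E(0)$ is convolution with a $W^{2,1}$ kernel. By \eqref{young} it is a norm
limit of operators with $C_c^\infty$ kernels, and hence it is compact. So $A_E(r)$ is Fredholm of
index zero. If $A_E(r)\varphi=0$, then $v=\Pi_r*\varphi\in H^1_{loc}(\R^3)^3$ vanishes in $E$, and
outside $\overline E$ it is a radiating solution with zero trace. By uniqueness $v=0$, so
$\varphi=-(\Delta^*+r^2)v=0$. Thus $A_E(r)$ is invertible. By Lemma~\ref{lemA} and the compactness of
$[R_0,R_1]$, its inverse is bounded and Lipschitz in $r$.

Since $\Pi_r(\Rot y)=\Rot\,\Pi_r(y)\Rot^\top$, the isometry $\varphi\mapsto\Rot\varphi(\Rot^\top\cdot)$
conjugates $A_E(r)$ to $A_{\Rot E}(r)$. This proves the first assertion. It also turns \eqref{sum}
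for a single body into
\[
u^\infty(\hat x;r\Rot E)=r\sum_{\tau=p,s}\sigma_\tau P_\tau(\hat x)\,\Rot\,
\widehat\psi(rk_\tau\Rot^\top\hat x),\qquad
\psi=-A_E(r)^{-1}\big[\Rot^\top u^{in}(r\Rot\,\cdot)\big].
\]
Here $\psi\in X(E)$ is bounded and Lipschitz in $(r,\Rot)$, which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
Apply Lemma~\ref{lemB} with $M_j=\Rot_jE_j$ and $L=L_e$. Its constants do not depend on the $\Rot_j$,
because all the norms are rotation invariant. As $\alpha\beta=0$, we have
$u^{in}(z_j+\cdot)=\zeta_ju^{in}$ with $|\zeta_j|=1$. Hence
$r_j\F_{r_j}\psi_j=\zeta_ju^\infty(\cdot\,;r_j\Rot_jE_j)$, and Lemma~\ref{lemD} gives
\[
Q_mu^\infty(\cdot\,;\Omega)=\sum_j\zeta_jT_{z_j}F_{q(j)}+\Oh(\eps).
\]
By the same lemma and the ordering, $\|F_1\|_{L^2}$ is within $\Oh(h)$ of the positive number
$\max_{E,r,\Rot}\|Q_mu^\infty(\cdot\,;r\Rot E)\|_{L^2}$, so it stays away from zero as $h\to0$.
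Now \eqref{split} with $H=F_1$ proves \eqref{R0}. The Cauchy--Schwarz inequality and the ordering
give $w_q\le1$.

For (i), note that $w_1(0)=1$. If $w_1(y)=1$, then $T_yF_1$ is a constant multiple of $F_1$. Choose
$\tau$ with $P_\tau F_1\ne0$. Then $e^{-ik_\tau\hat x\cdot y}$ is constant on a nonempty open subset
of $\s$, which forces $y=0$.

For (ii), let $q=q(j)$. Expanding the square in the definition of $\delta_q$ gives
\[
\delta_q^2=1+\frac{\|F_q\|_{L^2}^2}{\|F_1\|_{L^2}^2}-2\sqrt{w_q(0)}\le2\big(1-w_q(0)\big).
\]
If $\delta_q>0$, continuity gives $w_q\le1-\delta_q^2/4$ near $0$. If $\delta_q=0$, this bound holds
everywhere. Since $h\le\eps$, statement (ii) follows from \eqref{R0}.
\end{proof}

\section{Concluding remarks}\label{secC}

Both locating theorems come from the system \eqref{system}. Small bodies correspond to $r_j\to0$,
where the diagonal is coercive, and extended bodies to $r_j\in[R_0,R_1]$, where it is invertible by
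uniqueness. The multiscale scheme of \cite{HLLS} combines the two indicators by a local search. No
separate theorem is stated for it there, and we have not analyzed that search. Our constants depend
on the number of components, so for large clusters of closely spaced bodies one still needs the
finer estimates of \cite{CS}.

\begin{thebibliography}{99}

\bibitem{AR} K.~Aki and P.~G. Richards, \emph{Quantitative Seismology}, 2nd ed., University Science
Books, 2002.

\bibitem{AK} C.~J.~S. Alves and R.~Kress, On the far-field operator in elastic obstacle scattering,
\emph{IMA J. Appl. Math.} 67 (2002), 1--21.

\bibitem{AmK} H.~Ammari and H.~Kang, \emph{Reconstruction of Small Inhomogeneities from Boundary
Measurements}, Lecture Notes in Math.\ 1846, Springer, 2004.

\bibitem{BP} J.~H. Bramble and J.~E. Pasciak, A note on the existence and uniqueness of solutions of
frequency domain elastic wave problems: a priori estimates in $H^1$, \emph{J. Math. Anal. Appl.} 345
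(2008), 396--404.

\bibitem{CCCGHM} A.~M. Caetano, S.~N. Chandler-Wilde, X.~Claeys, A.~Gibbs, D.~P. Hewett and
A.~Moiola, Integral equation methods for acoustic scattering by fractals, \emph{Proc. R. Soc. A} 481
(2025), 20230650.

\bibitem{CS} D.~P. Challa and M.~Sini, The Foldy--Lax approximation of the scattered waves by many
small bodies for the Lam\'e system, arXiv:1308.3072.

\bibitem{CWS} S.~N. Chandler-Wilde and S.~Sadeghi, Integral equation methods for scattering by general
compact obstacles: wavenumber-explicit estimates, arXiv:2601.19456.

\bibitem{HLLS} G.~Hu, J.~Li, H.~Liu and H.~Sun, Inverse elastic scattering for multiscale rigid bodies
with a single far-field pattern, arXiv:1310.3516 (2013). All references to statements and formulas
are to this preprint.

\bibitem{JLX} X.~Ji, X.~Liu and Y.~Xi, Direct sampling methods for inverse elastic scattering
problems, arXiv:1711.00626.

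\bibitem{KLP} S.~Kang, M.~Lambert and W.-K. Park, Direct sampling method for imaging small dielectric
inhomogeneities: analysis and improvement, arXiv:1801.05993.

\bibitem{Kup} V.~D. Kupradze et al., \emph{Three-Dimensional Problems of the Mathematical Theory of
Elasticity and Thermoelasticity}, North-Holland, 1979.

\bibitem{LLSS} J.~Li, H.~Liu, Z.~Shang and H.~Sun, Two single-shot methods for locating multiple
electromagnetic scatterers, arXiv:1301.4560.

\bibitem{LLZ} J.~Li, H.~Liu and J.~Zou, Locating multiple multiscale acoustic scatterers,
\emph{Multiscale Model. Simul.} 12 (2014), 927--952.

\bibitem{LLS} J.~Liu, X.~Liu and J.~Sun, Extended sampling method for inverse elastic scattering
problems using one incident wave, arXiv:1904.03705.

\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge
University Press, 2000.

\end{thebibliography}
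\end{document}
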